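\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathbb X}
\newcommand{\U}{\mathbb U}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\I}{\mathbb I}
\newcommand{\n}{\boldsymbol n}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
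\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A damped plate equation on Lipschitz domains]{Maximal regularity and functional calculus for a structurally damped plate equation on Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise well-posedness of the clamped, structurally damped plate equation in power-weighted Sobolev spaces of arbitrary order on bounded Lipschitz domains. Maximal regularity with inhomogeneous boundary and initial data holds if and only if the stationary biharmonic problem is well posed, and if and only if the associated operator matrix is invertible and has a bounded $H^\infty$-calculus of angle less than $\pi/2$. On $C^1$-domains and on convex domains this yields the whole Muckenhoupt range of exponents. For the class of all Lipschitz domains we determine the exact range in dimensions two to seven.
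\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper deals with the clamped plate equation with structural damping,
\begin{equation}\label{eq:plate}
\left\{\begin{aligned}
&\partial_t^2u+\Delta^2u-\rho\Delta\partial_tu=f &&\text{in }\R_+\times\OO,\\
&u=g_0,\quad \partial_{\n}u=g_1&&\text{on }\R_+\times\Gamma,\\
&u|_{t=0}=u_0,\quad \partial_tu|_{t=0}=u_1&&\text{in }\OO .
\end{aligned}\right.
\end{equation}
Throughout, $\rho>0$ and $\OO\subseteq\R^d$, $d\ge2$, is a bounded Lipschitz domain with boundary $\Gamma$ and inner unit normal $\n$. The first-order system for $(u,\partial_tu)$ is governed by
\[
A=\begin{pmatrix}0&-\mathrm{id}\\ \Delta^2&-\rho\Delta\end{pmatrix}.
\]

The Hilbert space theory of \eqref{eq:plate} goes back to Chen and Triggiani \cite{CT}. Maximal $L^p$-regularity on $C^4$-domains is due to Denk and Schnaubelt \cite{DS}. The strongest result known to us is that of Denk and Roodenburg \cite[Theorems 1.1 \& 6.3]{DR26}. They use Sobolev spaces of arbitrary order with weights $w_\gamma:=\dist(\cdot,\Gamma)^\gamma$, as was done for the Laplacian in \cite{LV,LLRV}. Their theorem requires a $C^{1,\kappa}$-boundary with $\kappa>1-\frac{\gamma+1}p$, assumes $u_0=u_1=0$, and excludes two critical relations between the exponents. In particular, it covers no plate with a corner and no general $C^1$-domain. We replace the smoothness hypothesis by a condition that is necessary and sufficient, and we remove the other two restrictions.\\

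Fix $p,q\in(1,\infty)$, $\gamma\in(-1,p-1)$, $\mu\in(-1,q-1)$ and an integer $k\ge2$. Put $v_\mu(t):=|t|^\mu$ and
\[
s:=\tfrac{\gamma+1}p\in(0,1),\qquad \sigma_0:=1-\tfrac s2,\qquad\sigma_1:=\tfrac{1-s}2,\qquad E^m:=W^{m,p}(\OO,w_{\gamma+kp}).
\]
Let $E_0^{k+2}$ consist of the $u\in E^{k+2}$ with $u|_\Gamma=\partial_{\n}u=0$. As in \cite{DR26}, the solution and the forcing term lie in
\[
\U:=W^{2,q}(\R_+,v_\mu;E^{k-2})\cap L^q(\R_+,v_\mu;E^{k+2}),\qquad \F:=L^q(\R_+,v_\mu;E^{k-2}).
\]
The initial values lie in
\[
\I:=(E^{k-2},E^{k+2})_{1-\frac{1+\mu}{2q},q}\times(E^{k-2},E^{k+2})_{\frac12-\frac{1+\mu}{2q},q}.
\]
The boundary data lie in the space $\G$ of all $g=(g_0,g_1)$ such that
\begin{equation}\label{eq:G}
\begin{aligned}
g_0&\in F^{\sigma_0}_{q,p}(\R_+,v_\mu;L^p(\Gamma))\cap L^q(\R_+,v_\mu;W^{1,p}(\Gamma)),\\
G:=\nabla_\Gamma g_0+g_1\n&\in F^{\sigma_1}_{q,p}(\R_+,v_\mu;L^p(\Gamma)^d)\cap L^q(\R_+,v_\mu;B^{1-s}_{p,p}(\Gamma)^d).
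\end{aligned}
\end{equation}
We show that $\G$ is exactly the spatial trace space of $\U$. By \cite{DR25}, it therefore equals the product space of \cite{DR26} on the domains considered there. On rougher domains $g_0$ and $g_1$ must be coupled, because $\partial_{\n}u$ is in general no smoother than $\n$.

If $\frac{1+\mu}q\notin\{\sigma_0,\sigma_1\}$, the data are \emph{compatible} when
\begin{equation}\label{eq:comp}
g_0(0)=u_0|_\Gamma\ \text{ if }\sigma_0>\tfrac{1+\mu}q,\qquad g_1(0)=\partial_{\n}u_0\ \text{ if }\sigma_1>\tfrac{1+\mu}q.
\end{equation}
Definition \ref{def:comp} gives an integral condition that covers the critical cases too. Compatibility is always necessary for solvability in $\U$.

\begin{theorem}\label{thm:main}
Let $\OO$ be a bounded Lipschitz domain and let $\rho,p,q,\gamma,\mu,k$ be as above. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item $\Delta^2\colon W_0^{2,p}(\OO,w_\gamma)\to W^{-2,p}(\OO,w_\gamma)$ is an isomorphism.
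\item The operator $A$ on $E^k\times E^{k-2}$ with domain $E_0^{k+2}\times E^k$ is invertible and has a bounded $H^\infty$-calculus of angle less than $\frac\pi2$.
\item For all $f\in\F$ and all compatible $g\in\G$ and $(u_0,u_1)\in\I$, problem \eqref{eq:plate} has a unique solution $u\in\U$, and $u$ satisfies the estimate \eqref{eq:est}.
\item For all $f\in\F$, problem \eqref{eq:plate} with $g=0$ and $u_0=u_1=0$ has a unique solution $u\in\U$.
\end{enumerate}
\end{theorem}

In particular, well-posedness does not depend on $\rho,q,\mu$ or $k$. To make the condition explicit, call $\OO$ \emph{nearly convex} if, locally and after a rotation, it is the region above the graph of $h_1+h_2$, where $h_1,h_2$ are Lipschitz on $\R^{d-1}$, $h_1$ is convex and $\nabla h_2\in\mathrm{VMO}$. All bounded $C^1$-domains and all bounded convex domains are of this type.

\begin{theorem}\label{thm:range}
Let $p\in(1,\infty)$ and $\gamma\in(-1,p-1)$. Set $d_*:=5$ if $d\in\{6,7\}$ and $d_*:=d$ otherwise.
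\begin{enumerate}[(a)]
\item If $\OO$ is nearly convex, then the assertions of Theorem \ref{thm:main} hold.
\item They hold on every bounded Lipschitz domain in $\R^d$ if
\begin{equation}\label{eq:range}
\Big|\frac{\gamma+d_*}p-\frac{d_*}2\Big|\le\frac12 .
\end{equation}
\item If $d\le7$ and \eqref{eq:range} is violated, then they fail on some bounded Lipschitz domain in $\R^d$.
\end{enumerate}
\end{theorem}

For plates ($d=2$) and $\gamma=0$, condition \eqref{eq:range} reads $\frac43\le p\le4$. For $p=2$ it holds for all $\gamma\in(-1,1)$ and all $d$. The gain over \cite{DR26} can be described as follows.
\begin{enumerate}[(i)]
\item \emph{Domains.} The whole range of $\gamma$ is reached on $C^1$-domains and on convex domains. On any Lipschitz domain the valid range is that of the stationary problem.
\item \emph{Data.} Initial values in the optimal space and the critical exponents are included.
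\item \emph{Functional calculus.} $R$-sectoriality is strengthened to a bounded $H^\infty$-calculus.
\end{enumerate}
Two questions are left open. We do not identify the angle of the calculus. For $d\ge8$ we do not find the optimal replacement of \eqref{eq:range}; by Theorem \ref{thm:main} this is a stationary question, and it is listed as open in \cite{Ge} already for $\gamma=0$.\\

As a statement about $\Delta^2$, much of Theorem \ref{thm:range} is known in this or in related scales of spaces. See \cite{MMS} for normals in VMO, \cite{AP,MMW,MM} for Besov and Triebel--Lizorkin spaces on Lipschitz domains, and \cite{Ge} for $\gamma=0$. We derive the weighted form that we need from boundary decay estimates, a strategy due to Shen \cite{Sh}. The convex case rests on a theorem of Mayboroda and Maz'ya \cite{MaMa}, and perturbations of convex domains were studied by Zhuge \cite{Zh}. Our main contribution is the passage to the evolution equation.

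The proof in \cite{DR26} flattens the boundary and perturbs the half-space problem, which is not possible at a corner. We argue directly on $\OO$. In a strip of width about $|\la|^{-1/2}$ along $\Gamma$, the pencil $\la^2-\rho\la\Delta+\Delta^2$ is a small perturbation of $\Delta^2$. Outside the strip the whole-space estimate applies. The error lives on a single layer and is controlled by duality and $L^2$-estimates. Stationary well-posedness is an open condition in $\gamma$, so the resolvent decays geometrically between dyadic layers. This decay yields the $H^\infty$-calculus.

\subsection*{Outline} Sections \ref{sec:prelim} and \ref{sec:spaces} collect tools and function spaces. Section \ref{sec:stat} treats the stationary problem and proves Theorem \ref{thm:range} for assertion (i). The functional calculus is constructed in Section \ref{sec:Hinf}. Section \ref{sec:MR} contains the trace theory and the proof of Theorem \ref{thm:main}.

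\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $\delta:=\dist(\cdot,\Gamma)$, $\|\cdot\|_p:=\|\cdot\|_{L^p(\OO)}$ and $\Sigma_\sigma:=\{z\ne0:|\arg z|<\sigma\}$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear. Functions in $H^2_0(\OO)$ are extended by zero. A \emph{chart} is a rotated coordinate system in which $\OO$ is locally $\{x_1>h(\tilde x)\}$ with $h$ Lipschitz. Implicit constants may depend on $\OO$, $\rho$ and the exponents, but not on $\la$, on length scales or on the functions involved.

We mostly use $a:=\gamma/p$ in place of $\gamma$. A pair $(p,a)$ is \emph{admissible} if $1<p<\infty$ and $-\frac1p<a<\frac1{p'}$; its \emph{dual pair} is $(p',-a)$. For such pairs $\delta^{ap}\in A_p(\R^d)$, so Mihlin's theorem holds in $L^p(\R^d,\delta^{ap})$, see \cite{KW}.

\subsection{Functional calculus and maximal regularity}
A sectorial operator $A$ on $X$ has a bounded $H^\infty(\Sigma_\sigma)$-calculus if $\|\psi(A)\|\lesssim\|\psi\|_\infty$ for all bounded holomorphic $\psi$ on $\Sigma_\sigma$ with polynomial decay at $0$ and $\infty$. Suppose that this holds for some $\sigma<\frac\pi2$, that $A$ is invertible and that $X$ is a UMD space. Then $\partial_t+A$ is an isomorphism
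\begin{equation}\label{eq:MR}
\{w\in W^{1,q}(\R_+,v_\mu;X)\cap L^q(\R_+,v_\mu;D(A)):w(0)=0\}\to L^q(\R_+,v_\mu;X),
\end{equation}
see \cite[Sections 17.2 \& 17.3]{HNVW}. For UMD spaces $X_1\hookrightarrow X_0$ we also use the mixed derivative embedding \cite[Theorem 3.18]{LV}
\begin{equation}\label{eq:mixed}
W^{2,q}(\R,v_\mu;X_0)\cap L^q(\R,v_\mu;X_1)\hookrightarrow W^{1,q}(\R,v_\mu;[X_0,X_1]_{1/2}).
\end{equation}

\subsection{Triebel--Lizorkin spaces in time}
For $\sigma\in(0,1)$, a Banach space $X$ and $g\colon\R\to X$, set
\[
d_rg(t):=\fint_{-r}^r\|g(t+h)-g(t)\|\dd h,\qquad \mathcal D_\sigma g:=\big\|(4^{j\sigma}d_{4^{-j}}g)_{j\in\Z}\big\|_{\ell^p}.
\]
By \cite[Section 2]{MV}, the expression $\|g\|_{L^q(\R,v_\mu;X)}+\|\mathcal D_\sigma g\|_{L^q(\R,v_\mu)}$ is an equivalent norm on $F^\sigma_{q,p}(\R,v_\mu;X)$. The space on $\R_+$ is defined by restriction. Even reflection is an extension operator for it, because $d_r[g(|\cdot|)](t)\le2d_rg(|t|)$. The maximal operator $M$ in time is bounded on $L^q(\R,v_\mu;\ell^p)$, see \cite{AJ}.

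\begin{lemma}\label{lem:zero}
Let $g\in F:=F^\sigma_{q,p}(\R_+,v_\mu;X)$, let $\tilde g$ be its extension by zero, and put $[g]_\sigma:=\|t^{-\sigma}g\|_{L^q(\R_+,v_\mu;X)}$.
\begin{enumerate}[(i)]
\item $\|\tilde g\|_{F^\sigma_{q,p}(\R,v_\mu;X)}\eqsim\|g\|_F+[g]_\sigma$.
\item If $\sigma<\frac{1+\mu}q$, then $[g]_\sigma\lesssim\|g\|_F$. If $\sigma>\frac{1+\mu}q$, then $g(0):=\lim_{t\downarrow0}\fint_t^{2t}g$ exists and $\|g(0)\|+[g-g(0)]_\sigma\lesssim\|g\|_F$. In this case $[g]_\sigma<\infty$ if and only if $g(0)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $g$ evenly. For $t>0$ we have $\|g(t)\|\le4d_{2t}\tilde g(t)$, which gives ``$\gtrsim$'' in (i). Conversely, $d_r\tilde g(t)\le d_rg(t)$ for $r\le|t|$, and $d_r\tilde g(t)\le\|\tilde g(t)\|+\frac1r\int_0^{2r}\|g\|$ for $r>|t|$. With $\phi(t):=t^{-\sigma}\|g(t)\|$ we get
\[
\mathcal D_\sigma\tilde g(t)\lesssim\mathcal D_\sigma g(t)+\phi(|t|)+\int_{|t|}^\infty\frac1r\int_0^{2r}\phi(\tau)\dd\tau\,\frac{\mathrm dr}r .
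\]
The two classical Hardy inequalities apply since $-1<\mu<q-1$, and (i) follows.

For (ii), let $m(t):=\fint_t^{2t}g$ and $\Lambda(t):=m(2t)-m(t)$. We have $\|g(t)-m(t')\|\lesssim t^\sigma\mathcal D_\sigma g(t)$ for $\frac t4\le t'\le4t$. Hence
\[
[g-m]_\sigma\lesssim\|g\|_F,\qquad[\Lambda(2^i\cdot)]_\sigma\lesssim2^{i(\sigma-\frac{1+\mu}q)}\|g\|_F\quad(i\in\Z).
\]
If $\sigma<\frac{1+\mu}q$, sum over $i\ge0$ and use $m(\infty)=0$. If $\sigma>\frac{1+\mu}q$, averaging over $t$ gives $\|m(t')-m(t'')\|\lesssim(t')^{\sigma-\frac{1+\mu}q}\|g\|_F$ for $t'\le t''\le2t'$. So $m(0+)$ exists, and we sum over $i<0$. Finally, in this case $[x]_\sigma=\infty$ for every constant $x\ne0$.
\end{proof}

\section{Weighted Sobolev spaces}\label{sec:spaces}
Hardy's inequality on $\OO$ states that
\begin{equation}\label{eq:hardy}
\begin{aligned}
\|\delta^{c-1}u\|_p&\lesssim\|\delta^c\nabla u\|_p+\|\delta^cu\|_p&&\text{if }c>1/p',\\
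\|\delta^{c-1}u\|_p&\lesssim\|\delta^c\nabla u\|_p&&\text{if }c<1/p'\text{ and }u\in W^{1,1}_0(\OO),
\end{aligned}
\end{equation}
see \cite[Section 8]{Ku}. It allows us to work in the scale of Krylov and Lototsky \cite{Kr,Lo}.

Choose $\zeta_j\in C_c^\infty(\OO)$, $j\in\Z$, supported in $\{2^{-j-1}\le\delta\le2^{-j+1}\}$, with $\sum_j\zeta_j^2=1$ and $|\partial^\alpha\zeta_j|\lesssim2^{j|\alpha|}$. For $m\in\Z$ and $b\in\R$, let $K^m_b=K^{m,p}_b$ be the space of distributions on $\OO$ with
\[
\|u\|_{K^m_b}^p:=\sum_j2^{-jbp}\|\zeta_ju\|_{m,j}^p<\infty,\qquad\|u\|_{m,j}:=\|(1-4^{-j}\Delta)^{m/2}u\|_{L^p(\R^d)}.
\]
This is $H^m_{p,bp+d}(\OO)$ in the notation of \cite{Lo}. The following properties are standard, see \cite{Lo}.
\begin{enumerate}[(K1)]
\item $K^m_b$ is a UMD space in which $C_c^\infty(\OO)$ is dense, and its dual is $K^{-m,p'}_{-b}$. Moreover $[K^{m-2}_{b+2},K^{m+2}_{b-2}]_{1/2}=K^m_b$. For $m\ge0$ its norm is equivalent to $\sum_{|\alpha|\le m}\|\delta^{b+|\alpha|}\partial^\alpha u\|_p$.
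\item $\partial_i$ maps $K^m_b$ to $K^{m-1}_{b+1}$. Multiplication by a function $\phi$ with $|\partial^\alpha\phi|\lesssim\delta^{c-|\alpha|}$ maps $K^m_b$ to $K^m_{b-c}$.
\item $K^m_b\hookrightarrow K^{m'}_{b'}$ if $m\ge m'$ and $b\le b'$. The embedding is compact if both inequalities are strict.
\item If $\supp u_j\subseteq\supp\zeta_j$, then $\|\sum_ju_j\|_{K^m_b}^p\lesssim\sum_j2^{-jbp}\|u_j\|_{m,j}^p$.
\end{enumerate}

Let $(p,a)$ be admissible. As usual, $W^{2,p}_0$ denotes the closure of $C_c^\infty(\OO)$, and $W^{-2,p}(\OO,w_{ap})$ is the dual of $W^{2,p'}_0(\OO,w_{-ap'})$. By \eqref{eq:hardy} and (K1),
\[
V_{p,a}:=W_0^{2,p}(\OO,w_{ap})=K^{2}_{a-2},\qquad V^-_{p,a}:=W^{-2,p}(\OO,w_{ap})=K^{-2}_{a+2}.
\]
We norm $V_{p,a}$ by $\|\delta^a\nabla^2u\|_p$. Then $V^-_{p,a}=\{\Div^2F:\delta^aF\in L^p\}$, where $\Div^2F:=\sum\partial_i\partial_jF_{ij}$.

We call an admissible pair \emph{regular} if $\Delta^2\colon V_{p,a}\to V^-_{p,a}$ is an isomorphism. This is assertion (i) of Theorem \ref{thm:main}. By transposition, the dual of a regular pair is regular.

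\begin{lemma}\label{lem:ident}
We have $E^{k-2}=K^{k-2}_{a+2}$, $E^k=K^k_a$ and $E_0^{k+2}=K^{k+2}_{a-2}$. Moreover, $E^{k+2}\hookrightarrow W^{2,p}(\OO,w_\gamma)\hookrightarrow W^{2,1}(\OO)$ and
\[
\|u\|_{E^{k+2}}\eqsim\|\delta^au\|_p+\|\delta^{a+1}\nabla u\|_p+\|\nabla^2u\|_{K^k_a}.
\]
\end{lemma}
\begin{proof}
Iterate the first line of \eqref{eq:hardy} with $c\ge a+1$. This gives the first two identities. Applying $E^k=K^k_a$ to $u$, $\nabla u$ and $\nabla^2u$ gives the norm equivalence and the first embedding. The second embedding is H\"older's inequality. For $u\in W^{2,1}(\OO)$, approximation by smooth functions shows
\begin{equation}\label{eq:grad}
(\nabla u)|_\Gamma=\nabla_\Gamma(u|_\Gamma)+(\partial_{\n}u)\n .
\end{equation}
So $u$ and $\nabla u$ lie in $W^{1,1}_0(\OO)$ if $u\in E^{k+2}_0$. The second line of \eqref{eq:hardy} with $c=a$ and $c=a-1$ then gives $u\in K^{k+2}_{a-2}$. The converse follows from the density of $C_c^\infty(\OO)$.
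\end{proof}

\section{The stationary problem}\label{sec:stat}
In this section we decide which pairs are regular. We also show that solutions for different pairs agree.

\subsection{Boundary decay}
Consider $\xi\in\Gamma$, radii $0<t\le r$ with $r$ sufficiently small, and $u\in H^2_0(\OO)$ with $\Delta^2u=0$ in $\OO\cap B_{2r}$, where $B_t:=B(\xi,t)$. Caccioppoli's inequality \cite[Lemma 2.1]{Sh} reads
\begin{equation}\label{eq:cacc}
\int_{B_t}|\nabla^2u|^2+t^{-2}|\nabla u|^2\lesssim t^{-4}\int_{B_{2t}\setminus B_t}|u|^2 .
\end{equation}
Since $u$ vanishes on a fixed portion of these balls and annuli, Poincar\'e's inequality holds on them without mean values. The next lemma uses the translation method of Savar\'e \cite{Sa}.

\begin{lemma}\label{lem:savare}
For $\xi,t,r,u$ as above, $\int_{B_r\cap\{\delta\le t\}}|\nabla^2u|^2\lesssim\frac tr\int_{B_{2r}}|\nabla^2u|^2$.
\end{lemma}
\begin{proof}
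Work in a chart and rescale so that $r=1$ and $\|\nabla^2u\|_{L^2(B_2)}=1$. Let $v=\eta u$, where $\eta\in C_c^\infty(B_{3/2})$ equals $1$ on $B_1$. In $\OO$ we have $\Delta^2v=f:=[\Delta^2,\eta]u$, and $\|f\|_{H^{-1}(\R^d)}+\|v\|_{H^2}\lesssim1$. For $\tau\in(0,\frac12)$ the translate $v_\tau:=v(\cdot-\tau e_1)$ lies in $H^2_0(\OO)$, and $\|\Delta v_\tau\|_2=\|\Delta v\|_2$. Therefore
\[
\|\nabla^2(v-v_\tau)\|_2^2=2\Re\int\Delta v\,\Delta\overline{(v-v_\tau)}=2\Re\langle f,\overline{v-v_\tau}\rangle\lesssim\|v-v_\tau\|_{H^1}\lesssim\tau.
\]
Since $v_\tau=0$ on $\{\delta\le c\tau\}$, the claim follows for small $t$. For other $t$ it is trivial.
\end{proof}

For $\varkappa\in[1,d]$ we say that $\OO$ satisfies $(\mathrm M_\varkappa)$ if, for all $\xi,t,r,u$ as above,
\[
\int_{B_t}|\nabla^2u|^2\lesssim\Big(\frac tr\Big)^{d+1-\varkappa}\int_{B_{2r}}|\nabla^2u|^2 .
\]
By Lemma \ref{lem:savare}, $(\mathrm M_d)$ always holds.

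Let $T$ be the orthogonal projection of $L^2(\OO)^{d\times d}$ onto $\{\nabla^2u:u\in H_0^2(\OO)\}$. Thus $TF=\nabla^2u$, where $u\in H^2_0(\OO)$ solves $\Delta^2u=\Div^2F$. For admissible $(p,a)$,
\begin{equation}\label{eq:T}
\|\delta^aTF\|_p\lesssim\|\delta^aF\|_p\ \text{ for all bounded }F\quad\Longrightarrow\quad(p,a)\text{ is regular}.
\end{equation}
Indeed, \eqref{eq:hardy} then gives $u\in V_{p,a}$, so $\Delta^2$ is surjective by density. As $T$ is symmetric, the same holds for the dual pair, which gives injectivity.

\begin{proposition}\label{prop:schur}
Assume $(\mathrm M_\varkappa)$. Then every admissible pair with $|a+\frac\varkappa p-\frac\varkappa2|<\frac12$ is regular. In particular, $(2,a)$ is regular for $|a|<\frac12$ on every bounded Lipschitz domain.
\end{proposition}
\begin{proof}
Put $\beta(p):=\frac1p$ for $p\le2$ and $\beta(p):=\frac\varkappa p-\frac{\varkappa-1}2$ for $p\ge2$. The assumptions on $(p,a)$ give $-\beta(p)<a<\beta(p')$. Let $S_i:=\{x\in\OO:2^{-i-1}<\delta(x)\le2^{-i}\}$.

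\emph{Step 1: local estimate.} Let $B$ be a ball of radius $r\lesssim1$, let $t=2^{-i}\lesssim r$, and let $u\in H^2_0(\OO)$ be biharmonic in $\OO\cap2B$. We claim that
\begin{equation}\label{eq:layer}
\|\nabla^2u\|_{L^p(B\cap S_i)}\lesssim(t/r)^{\beta(p)}r^{\frac dp-\frac d2}\|\nabla^2u\|_{L^2(2B)}.
\end{equation}
If $t\eqsim r$, this is an interior estimate. Otherwise, a covering reduces it to small balls centred on $\Gamma$. The case $p=2$ is then Lemma \ref{lem:savare}. The case $p<2$ follows by H\"older's inequality, because $|B\cap S_i|\lesssim tr^{d-1}$. The case $p=\infty$ follows from $(\mathrm M_\varkappa)$ and the interior estimate on $B(x,\delta(x)/2)$. H\"older's inequality gives the cases $2<p<\infty$.

\emph{Step 2: off-diagonal blocks.} Let $B,B'$ have radius $r\gtrsim2^{-i},2^{-j}$ and assume $2B\cap2B'=\emptyset$. By \eqref{eq:layer} for $p'$ and the symmetry of $T$,
\[
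\|\one_{2B}T\one_{B'\cap S_j}\|_{L^p\to L^2}\lesssim(2^{-j}/r)^{\beta(p')}r^{\frac d{p'}-\frac d2}.
\]
Using \eqref{eq:layer} once more gives
\begin{equation}\label{eq:block}
\|\one_{B\cap S_i}T\one_{B'\cap S_j}\|_{L^p\to L^p}\lesssim(2^{-i}/r)^{\beta(p)}(2^{-j}/r)^{\beta(p')}.
\end{equation}
We also have $\|\one_BT\one_B\|_{L^p\to L^p}\lesssim1$ whenever $2B\subseteq\OO$. For $p\ge2$ this holds because $TF$ differs from its whole-space analogue by the Hessian of a function biharmonic in $2B$. For $p<2$ it follows by duality.

\emph{Step 3: summation.} Call two dyadic cubes of side $2^{-l}$ \emph{close} if their distance is less than $4\sqrt d\,2^{-l}$. Let $T_l:=\sum\one_QT\one_{Q'}$, summed over close pairs. Then $T_{l_0}=T$ for a fixed $l_0$. The difference $T_{l-1}-T_l$ is the sum over the non-close pairs of side $2^{-l}$ whose parents are close. Each cube occurs in boundedly many such pairs, and \eqref{eq:block} applies to each pair.

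Given $i,j$, let $m:=\min\{i,j\}+m_0$ with $m_0$ large and fixed. Then $\one_{S_i}T_m\one_{S_j}$ vanishes unless $|i-j|\le1$, and it is bounded on $L^p$ by the last bound in Step 2. Since $\beta(p)+\beta(p')>0$, telescoping gives
\[
\|\one_{S_i}T\one_{S_j}\|_{L^p\to L^p}\lesssim\one_{|i-j|\le1}+\sum_{l\le m}2^{-\beta(p)(i-l)-\beta(p')(j-l)}\lesssim2^{-\beta(p)(i-j)_+-\beta(p')(j-i)_+}.
\]
After multiplication by $2^{-a(i-j)}$, the right-hand side decays geometrically in $|i-j|$. Young's inequality in $\ell^p$ and \eqref{eq:T} finish the proof.
\end{proof}

\subsection{The operator pencil and consistency}
For $\Re\la\ge0$ define
\[
L(\la):=\la^2-\rho\la\Delta+\Delta^2,\qquad D_\la u:=(|\la|u,|\la|^{1/2}\nabla u,\nabla^2u),\qquad\|u\|_{\la;p,a}:=\|\delta^aD_\la u\|_p .
\]
Let $\|\cdot\|^*_{\la;p,a}$ be the norm on $V^-_{p,a}$ dual to $\|\cdot\|_{\la;p',-a}$. We drop $(p,a)$ from the notation if it equals $(2,0)$. By (K3), $L(\la)-\Delta^2\colon V_{p,a}\to V^-_{p,a}$ is compact. Hence $L(\la)$ is Fredholm of index zero for every regular pair.

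The first part of the next lemma is essentially contained in \cite{CT}. The second part uses the exponential weights of Davies \cite{Da}.

\begin{lemma}\label{lem:L2}
For $\Re\la\ge0$, the map $L(\la)\colon H^2_0(\OO)\to H^{-2}(\OO)$ is bijective and $\|u\|_\la\lesssim\|L(\la)u\|_\la^*$. Moreover, there is $c>0$ such that for $\la\ne0$ and cubes $Q,Q'$ of side $\lesssim|\la|^{-1/2}$,
\begin{equation}\label{eq:davies}
|\la|^2\|\one_{Q'}L(\la)^{-1}\one_Q\|_{L^2\to L^2}\lesssim e^{-c|\la|^{1/2}\dist(Q,Q')}.
\end{equation}
\end{lemma}
\begin{proof}
The case $\la=0$ is clear. Otherwise put $\tau=|\la|^{-1/2}$, $N=\|u\|_\la$, $X=\tau^{-1}\|\nabla u\|_2$ and $Y=\|L(\la)u\|^*_\la$. Testing with $\bar u$ gives
\[
\big|\la^2\|u\|_2^2+\rho\la\|\nabla u\|_2^2+\|\Delta u\|_2^2\big|\le YN.
\]
Multiply the quantity inside the modulus by $\bar\la/|\la|$ and take real parts. This yields $\rho X^2\le YN$.

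Now cut $u$ off to $\{\delta\ge2\tau\}$ at scale $\tau$, and mollify at scale $\tau$. By \eqref{eq:hardy}, the resulting $v\in C_c^\infty(\OO)$ satisfies
\[
\tau^{-1}\|u-v\|_2+\|\nabla v\|_2+\tau\|\nabla^2v\|_2\lesssim\|\nabla u\|_2 .
\]
Testing with $\bar v$ gives $|\la|^2\|u\|_2^2\lesssim NX+YN$. The first display then gives the same bound for $\|\Delta u\|_2^2$. Hence $N\lesssim X+Y\lesssim(YN)^{1/2}+Y$, so $N\lesssim Y$. Bijectivity follows because the index is zero.

Let $\psi(x):=(1+|\la||x-z|^2)^{1/2}$, where $z$ is the centre of $Q$. Then $|\nabla\psi|\lesssim|\la|^{1/2}$ and $|\nabla^2\psi|\lesssim|\la|$. So $e^{c\psi}L(\la)e^{-c\psi}-L(\la)$ has norm $O(c)$ from $\|\cdot\|_\la$ to $\|\cdot\|_\la^*$. For small $c$ we obtain $\|e^{c\psi}u\|_\la\lesssim|\la|^{-1}\|e^{c\psi}L(\la)u\|_2$, which implies \eqref{eq:davies}.
\end{proof}

The set $\mathcal B:=\{\phi+\Div^2F:\phi,F\text{ bounded}\}$ is contained in $V^-_{p,a}$ for every admissible pair.

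\begin{lemma}\label{lem:consistent}
Let $(p,a)$ be regular and $\Re\la\ge0$. Then $L(\la)\colon V_{p,a}\to V_{p,a}^-$ is bijective, and on $\mathcal B$ its inverse agrees with the inverse from Lemma \ref{lem:L2}.
\end{lemma}
\begin{proof}
Call a regular pair \emph{good} if the conclusion holds for it. Since $L(\la)$ is symmetric for the bilinear pairing, the dual of a good pair is good. Suppose that $(p,a)$ is regular, $(\tilde p,\tilde a)$ is good and $V_{p,a}\subseteq V_{\tilde p,\tilde a}$. Then $L(\la)$ is injective on $V_{p,a}$, hence bijective, and the inverses agree by uniqueness in the larger space. So $(p,a)$ is good.

The pair $(2,0)$ is good. By Proposition \ref{prop:schur} and the inclusion principle, $(2,\tilde a)$ is good for $-\frac12<\tilde a\le0$. By duality it is good for $|\tilde a|<\frac12$. If $p>2$, choose $\tilde a$ with $a+\frac1p<\tilde a+\frac12<1$. H\"older's inequality gives $V_{p,a}\subseteq V_{2,\tilde a}$, so $(p,a)$ is good. The case $p<2$ follows by duality.
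\end{proof}

Taking $\la=0$, we see that the converse of \eqref{eq:T} holds. By Stein--Weiss interpolation, \emph{the regular pairs form a convex set in the $(\frac1p,a)$-plane}.

\subsection{The range of exponents}
We now prove Theorem \ref{thm:range} for assertion (i) of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:range}(a)]
We use \cite[Theorem 1.1]{MaMa}. It states that if $\Omega$ is bounded and convex, $0\in\partial\Omega$, $10R<\operatorname{diam}\Omega$, and $v\in H^2_0(\Omega)$ satisfies $\Delta^2v\in C_c^\infty(\Omega\setminus B(0,10R))$, then
\[
\sup_{\Omega\cap B(0,R/5)}|\nabla^2v|\le C_dR^{-2-d/2}\|v\|_{L^2(\Omega\cap B(0,5R))}.
\]
By approximation in $H^{-2}(\Omega)$, this remains true if we only assume $\Delta^2v=0$ in $\Omega\cap B(0,20R)$.

Let $\eps>0$. We claim that there is $\theta\in(0,1)$ such that
\begin{equation}\label{eq:iterate}
\fint_{B(\xi,\theta r)}|\nabla^2u|^2\le\theta^{-\eps}\fint_{B(\xi,r)}|\nabla^2u|^2
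\end{equation}
for all small $r$, all $\xi\in\Gamma$ and all $u\in H^2_0(\OO)$ biharmonic in $\OO\cap B(\xi,r)$.

Suppose that this fails for a given small $\theta$ along $\xi_i$, $u_i$ and $r_i\to0$. We may assume that all $\xi_i$ lie in one chart. Rescale $B(\xi_i,r_i)$ to the unit ball $B_1$ and normalise $\fint_{B_1}|\nabla^2u_i|^2=1$. Along a subsequence, the rescalings of $h_1$ converge locally uniformly to a convex function. Those of $h_2$ converge to a linear function, since $\nabla h_2\in\mathrm{VMO}$. Along a further subsequence, $u_i\to u$ weakly in $H^2(B_1)$ and strongly in $L^2(B_1)$.

The limit $u$ vanishes below a convex graph through $0$ and is biharmonic above it. Apply the quoted theorem with $R=\frac1{40}$ to a cut-off of $u$. It gives $|u(x)|\le C|x|^2$ for $|x|<\frac1{200}$. By \eqref{eq:cacc}, $\limsup_i\fint_{B_\theta}|\nabla^2u_i|^2\le C'$, where $C'$ depends only on $d$ and the Lipschitz constants. This is a contradiction if $\theta$ was chosen with $\theta^{-\eps}>C'$.

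Iterating \eqref{eq:iterate} gives $(\mathrm M_{1+\eps})$. Every admissible pair satisfies $|a+\frac1p-\frac12|<\frac12$, so Proposition \ref{prop:schur} applies for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(b)]
By Proposition \ref{prop:schur} and duality we may assume $p>2$. Then $a+\frac\varkappa p<\frac{\varkappa+1}2$ for all $\varkappa\ge1$, so only the lower bound matters.

Let $d_*=d$. Proposition \ref{prop:schur} covers everything except the case $a+\frac dp=\frac{d-1}2$. It is known that $(p_0,0)$ is regular for some $p_0>\frac{2d}{d-1}$ depending on $\OO$; see \cite{MM}, or \cite[Theorem 1.1]{Ge} for this formulation. Prolong the segment from $(\frac1{p_0},0)$ to $(\frac1p,a)$ slightly. Its new endpoint is covered by Proposition \ref{prop:schur}, so $(p,a)$ is regular by convexity.

Let $d\in\{6,7\}$. It suffices to prove $(\mathrm M_{5-\eps})$ for some $\eps>0$, and we follow the argument of \cite{Sh}. Maz'ya's inequality \cite[Lemma 2.20 \& Remark 2.23]{Sh} states that
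\[
\int|\nabla v|^2|x-y|^{2-d}\dd x\lesssim\int\Delta v\,\Delta(v|x-y|^{4-d})\dd x
\]
for real $v\in H^2_0(\OO)$ and $y\notin\overline\OO$. Let $u$ be real and as in $(\mathrm M_\varkappa)$, and let $6t\le r$. Take $v=\eta u$, where $\eta\in C_c^\infty(B_{3t})$ equals $1$ on $B_{2t}$. The right-hand side equals $\langle[\Delta^2,\eta]u,v|\cdot-y|^{4-d}\rangle$. Let $y\to\xi$ and use \eqref{eq:cacc} and Poincar\'e's inequality. We obtain
\[
I(2t):=\int_{B_{2t}}|\nabla u|^2|x-\xi|^{2-d}\dd x\lesssim t^{2-d}\int_{B_{6t}\setminus B_{2t}}|\nabla u|^2\lesssim I(6t)-I(2t).
\]
Hence $I(2t)\le\theta I(6t)$ with $\theta<1$. Iteration gives $I(2t)\lesssim(t/r)^\eps r^{4-d}\int_{B_r}|\nabla^2u|^2$. Finally, $\int_{B_t}|\nabla^2u|^2\lesssim t^{d-4}I(2t)$ by \eqref{eq:cacc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}(c)]
We construct conical singularities by a variational argument of the kind used in \cite{KMR}. Put $n:=d_*\le5$. By duality we may assume $a+\frac np<\frac{n-1}2$. Choose $z_1\in(\frac{5-n}2,\frac{7-n}2)$ with $a+\frac np\le2-z_1$. For real $\Phi\in H^2(S^{n-1})$ let
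\[
Q_z(\Phi):=\int_{S^{n-1}}\big(\Delta_S\Phi+z(z+n-2)\Phi\big)\big(\Delta_S\Phi+(z-2)(z+n-4)\Phi\big).
\]
The Euler--Lagrange equation of $Q_z$ says that $|x|^z\Phi(x/|x|)$ is biharmonic.

Let $\theta$ be the polar angle, with $\theta\in(-\pi,\pi]$ if $n=2$, and let $P$ be the point $\theta=\pi$. Put
\[
\Psi(\theta):=\sin\tfrac\theta2+\sin\tfrac{3\theta}2,\qquad\Pi(z):=\sum_{m\in\{1/2,\,3/2\}}(z^2-m^2)\big((z-2)^2-m^2\big).
\]
Note that $\Pi<0$ on $(\frac32,\frac52)$. In each of the following cases $Q_{z_1}(\Phi)<0$.
\begin{itemize}
\item $n=2$: $\Phi=\Psi$ gives $Q_z(\Phi)=\pi\Pi(z)$.
\item $n=3$: a first-degree spherical harmonic with $\Phi(P)=0$ gives $Q_z(\Phi)=(z+2)(z-1)z(z-3)\|\Phi\|_{L^2}^2$.
\item $n=4$: $\Phi=\Psi/\sin\theta=2\cos\frac\theta2$ has $\Delta_S\Phi=(\Psi''+\Psi)/\sin\theta$, so $Q_z(\Phi)=2\pi^2\Pi(z+1)$.
\item $n=5$: $\Phi=1$ gives $Q_z(\Phi)=z(z+3)(z-2)(z+1)|S^4|$.
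\end{itemize}
The elements of $H^{-2}(S^{n-1})$ supported at $P$ are spanned by the Dirac mass and its derivative if $n=2$, and by the Dirac mass if $n=3,4$. There are none if $n=5$. In each case they annihilate $\Phi$. By Hahn--Banach, $\Phi$ is an $H^2$-limit of functions vanishing near $P$. So $Q_{z_1}$ takes a negative value on $H^2_0(\Theta)$, where $\Theta$ is the complement of a small closed cap around $P$.

For $z_0=2-\frac n2$ the two factors in $Q_{z_0}$ coincide. Thus $Q_{z_0}$ is positive on $H^2_0(\Theta)\setminus\{0\}$, by unique continuation. The lowest eigenvalue of $Q_z$ on $H^2_0(\Theta)$ is continuous in $z$, so it vanishes at some $z\in(z_0,z_1)$. Let $\Phi\in C^\infty(\overline\Theta)$ now be a corresponding eigenfunction.

Let $\OO$ be the part of the cone over $\Theta$ inside the unit ball. Put $u:=\chi(|x|)|x|^z\Phi(x/|x|)$, where $\chi$ equals $1$ near $0$ and vanishes on $[\frac12,\infty)$. Then $u\in H^2_0(\OO)$ because $z>z_0$, and $\Delta^2u$ is bounded. However, $\delta^{a-2}u\notin L^p$, because $\delta\le|x|$ and $a-2+z+\frac np\le0$. By Lemma \ref{lem:consistent}, $(p,a)$ is not regular. This settles $d\le5$.

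For $d\in\{6,7\}$, take the five-dimensional example. Lemma \ref{lem:savare} forces $z\ge0$, so $u$ is bounded. On $\OO\times(-1,1)^{d-5}$ consider $u\otimes\eta$ with $0\ne\eta\in C_c^\infty((-1,1)^{d-5})$. This function lies in $H^2_0$ but not in $V_{p,a}$, and $\Delta^2(u\otimes\eta)\in\mathcal B$. Again Lemma \ref{lem:consistent} applies.
\end{proof}

\section{\texorpdfstring{$H^\infty$}{H-infinity}-calculus for the operator matrix}\label{sec:Hinf}
For $m\in\Z$ and $b\in\R$ put $\X^m_b:=K^m_b\times K^{m-2}_{b+2}$. By (K2), $A$ maps $\X^{m+2}_{b-2}$ boundedly to $\X^m_b$. By Lemma \ref{lem:ident},
\[
\X^k_a=E^k\times E^{k-2},\qquad\X^{k+2}_{a-2}=E^{k+2}_0\times E^k .
\]

\begin{theorem}\label{thm:Hinf}
Let $(p,a)$ be admissible and $m\ge0$. Consider $A$ on $\X^m_a$ with domain $\X^{m+2}_{a-2}$. This operator is invertible if and only if $(p,a)$ is regular. In that case it has a bounded $H^\infty$-calculus of angle less than $\frac\pi2$.
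\end{theorem}

We prepare the proof with a resolvent estimate in the weak setting and an interior parametrix.

\subsection{The resolvent estimate in the weak setting}
\begin{proposition}\label{prop:res}
Let $(p,a)$ be regular. Then $\|u\|_{\la;p,a}\lesssim\|L(\la)u\|^*_{\la;p,a}$ for all $u\in V_{p,a}$ and $\Re\la\ge0$.
\end{proposition}
\begin{proof}
We may assume $\la\neq0$. Put $f=L(\la)u$ and $Y=\|f\|^*_{\la;p,a}$. Let $r=\eps|\la|^{-1/2}$, where $\eps\in(0,1)$ is fixed below, and let $S=\{x\in\OO:r\le\delta(x)\le2r\}$.

\emph{Step 1: reduction to one layer.} We show that
\begin{equation}\label{eq:step1}
\|u\|_{\la;p,a}\lesssim Y+Z,\qquad Z:=r^a\big\|r^{-2}|u|+r^{-1}|\nabla u|\big\|_{L^p(S)}.
\end{equation}
Take a smooth $\eta$ on $\OO$ with $\eta=1$ on $\{\delta\le r\}$, $\eta=0$ on $\{\delta\ge2r\}$ and $|\partial^\alpha\eta|\lesssim r^{-|\alpha|}$. We can write
\[
[L(\la),\eta]u=\sum_{|\alpha|\le2,\,|\beta|\le1}\partial^\alpha(c_{\alpha\beta}\partial^\beta u),\qquad|c_{\alpha\beta}|\lesssim r^{|\alpha|+|\beta|-4}\one_S .
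\]
Consequently,
\begin{equation}\label{eq:comm}
|\langle[L(\la),\eta]u,\ph\rangle|\lesssim Z\,\big\|\delta^{-a}(r^{-2}|\ph|+r^{-1}|\nabla\ph|+|\nabla^2\ph|)\big\|_{L^{p'}(S)}.
\end{equation}

Let $w=\eta u$, so that $\Delta^2w=\eta f+[L(\la),\eta]u-(\la^2-\rho\la\Delta)w$. Test this with $\ph\in V_{p',-a}$ of norm one. On $\supp\eta$ we have $|\la|\le4\eps^2\delta^{-2}$. Hence \eqref{eq:hardy} gives $\|\eta\ph\|_{\la;p',-a}\lesssim1$, and it bounds the last factor in \eqref{eq:comm}. Since $(p,a)$ is regular,
\[
\|\delta^a\nabla^2w\|_p\le C(Y+Z)+C\eps^2\|\delta^a\nabla^2w\|_p
\]
with $C$ independent of $\eps$. Fix $\eps$ so small that the last term can be absorbed, both for $(p,a)$ and for its dual pair. By \eqref{eq:hardy}, $\|w\|_{\la;p,a}\lesssim Y+Z$.

The function $w'=(1-\eta)u$ has compact support in $\OO$. By \eqref{eq:comm}, for all Schwartz functions $\ph$,
\[
|\langle L(\la)w',\ph\rangle|\lesssim(Y+Z)\|\delta^{-a}D_\la\ph\|_{L^{p'}(\R^d)}.
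\]
The zeros $\la$ of $\la^2+\rho\la|\xi|^2+|\xi|^4$ have negative real part for $\xi\ne0$. By homogeneity, this symbol has modulus $\gtrsim(|\la|+|\xi|^2)^2$ for $\Re\la\ge0$. So the whole-space operator $D_\la L(\la)^{-1}D_\la^\top$ is a Mihlin multiplier, uniformly in $\la$. Taking $\ph=L(\la)^{-1}D_\la^\top H$ with test functions $H$ gives $\|w'\|_{\la;p,a}\lesssim Y+Z$. This proves \eqref{eq:step1}.

\emph{Step 2: a weak error term.} Let $\mathcal Q$ be the finite set of cubes of a grid with side $r/(2\sqrt d)$ that meet $S$. They lie in $\OO$, and $\delta\eqsim r$ on them. Ehrling's inequality gives, for every $\theta>0$ and $Q\in\mathcal Q$,
\[
\big\|r^{-2}|u|+r^{-1}|\nabla u|\big\|_{L^p(Q)}\le\theta\|\nabla^2u\|_{L^p(Q)}+C_\theta r^{\frac dp-2}\fint_Q|u|.
\]
Summing and absorbing in \eqref{eq:step1}, we get
\begin{equation}\label{eq:step2}
\|u\|_{\la;p,a}\lesssim\|L(\la)u\|^*_{\la;p,a}+r^{a+\frac dp}N_p(u),\qquad N_p(u):=\Big\|\Big(|\la|\fint_Q|u|\Big)_{Q\in\mathcal Q}\Big\|_{\ell^p}.
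\end{equation}
The same estimate, with the same $\mathcal Q$, holds for the dual pair. If $\mathcal Q$ is empty, we are done.

\emph{Step 3: duality.} Choose $c_Q\ge0$ with $\|(c_Q)\|_{\ell^{p'}}=1$ and $N_p(u)=\sum_Qc_Q|\la|\fint_Q|u|$. Put
\[
\phi:=|\la|\sum_Qc_Q\one_Q\,\overline{\operatorname{sgn}u},\qquad v:=L(\la)^{-1}\phi .
\]
As $\phi$ is bounded, Lemma \ref{lem:consistent} shows that $v\in H^2_0(\OO)\cap V_{p',-a}$. By \eqref{eq:davies},
\[
|\la|\fint_{Q'}|v|\lesssim\sum_Qe^{-c\eps\dist(Q,Q')/r}c_Q,
\]
so $N_{p'}(v)\lesssim1$. Moreover, $\|\phi\|^*_{\la;p',-a}\le|\la|^{-1}\|\delta^{-a}\phi\|_{p'}\lesssim r^{-a+d/p'}$. Thus \eqref{eq:step2} for the dual pair gives $\|v\|_{\la;p',-a}\lesssim r^{-a+d/p'}$. It follows that
\[
r^dN_p(u)\eqsim\langle\phi,u\rangle=\langle L(\la)v,u\rangle=\langle f,v\rangle\lesssim Yr^{-a+d/p'}.
\]
Hence $r^{a+d/p}N_p(u)\lesssim Y$, and \eqref{eq:step2} finishes the proof.
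\end{proof}

\begin{lemma}\label{lem:open}
If $(p,a)$ is regular, then so is $(p,a+\eps)$ for all sufficiently small $|\eps|$.
\end{lemma}
\begin{proof}
Let $\varrho\eqsim\delta$ be a regularised distance, so that $|\partial^\alpha\varrho|\lesssim\delta^{1-|\alpha|}$. By (K2), multiplication by $\varrho^\eps$ is an isomorphism $K^m_{b+\eps}\to K^m_b$. Also by (K2), $\varrho^\eps\Delta^2\varrho^{-\eps}-\Delta^2\colon K^2_{a-2}\to K^{-2}_{a+2}$ has norm $O(|\eps|)$.
\end{proof}

\subsection{An interior parametrix}
For $U=(u,v)$ on $\R^d$ put $\|U\|_{m,j}:=\|u\|_{m,j}+4^{-j}\|v\|_{m-2,j}$. Then $\|U\|^p_{\X^m_b}\eqsim\sum_j2^{-jbp}\|\zeta_jU\|^p_{m,j}$. Let $A_j$ be the operator $4^j+A$ on $\R^d$. Let $\alpha_\pm$ be the roots of $\alpha^2-\rho\alpha+1$, and let $\vartheta:=|\arg\alpha_\pm|<\frac\pi2$. Whole-space results like the following are well known, see \cite{DSS,DS}.

\begin{lemma}\label{lem:Rd}
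Let $\sigma\in(\vartheta,\pi)$. Uniformly in $j$, we have $\|\psi(A_j)U\|_{m,j}\lesssim\|\psi\|_\infty\|U\|_{m,j}$ for $\psi\in H^\infty(\Sigma_\sigma)$, and
\begin{equation}\label{eq:Rd}
\|(\la+A_j)^{-1}U\|_{m+i,j}\lesssim4^{-j}(1+4^{-j}|\la|)^{\frac i2-1}\|U\|_{m,j},\qquad i\in\{0,1,2\},\ \la\in\overline{\Sigma}_{\pi-\sigma}.
\end{equation}
\end{lemma}
\begin{proof}
By scaling we may take $j=0$. Write $\langle\xi\rangle^2=1+|\xi|^2$. Conjugation with $\operatorname{diag}(\langle\xi\rangle^m,\langle\xi\rangle^{m-2})$ turns the symbol of $A_0$ into $\langle\xi\rangle^2B(\langle\xi\rangle^{-2})$, where
\[
B(\tau)=\begin{pmatrix}\tau&-1\\(1-\tau)^2&\tau+\rho(1-\tau)\end{pmatrix},\qquad\tau\in[0,1].
\]
The eigenvalues $\tau+(1-\tau)\alpha_\pm$ stay inside a fixed contour in $\Sigma_\sigma$. Integrating over this contour, the conjugated symbol of $\psi(A_0)$ is
\[
\frac1{2\pi\mathrm i}\oint\psi(\langle\xi\rangle^2z)\big(z-B(\langle\xi\rangle^{-2})\big)^{-1}\dd z .
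\]
By Cauchy's estimates its Mihlin norm is $\lesssim\|\psi\|_\infty$. For \eqref{eq:Rd}, note that $\langle\xi\rangle^i(\la+\langle\xi\rangle^2z)^{-1}$ has Mihlin norm $\lesssim(1+|\la|)^{i/2-1}$ for $z$ on the contour.
\end{proof}

The operators $C_j^\pm:=[A,\zeta_j]\pm4^j\zeta_j$ have coefficients supported in $\supp\zeta_j$ and satisfy $\|C_j^\pm U\|_{m,j}\lesssim4^j\|U\|_{m+1,j}$. They give two identities. The first is
\[
(\la+A_j)\zeta_jU=\zeta_j(\la+A)U+C_j^+U.
\]
Apply \eqref{eq:Rd} with $i=2$ and sum over $j$. Whenever the right-hand side is finite, we get $U\in\X^{m+2}_{b-2}$ and
\begin{equation}\label{eq:interior}
\|U\|_{\X^{m+2}_{b-2}}\lesssim\|(\la+A)U\|_{\X^m_b}+\|U\|_{\X^{m+1}_{b-2}},\qquad\Re\la\ge0 .
\end{equation}
The second identity is
\begin{equation}\label{eq:param}
(\la+A)P(\la)=\mathrm{id}+\sum_jR_j(\la),
\end{equation}
where
\[
P(\la):=\sum_j\zeta_j(\la+A_j)^{-1}\zeta_j,\qquad R_j(\la):=C_j^-(\la+A_j)^{-1}\zeta_j .
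\]
By \eqref{eq:Rd} and (K4), $P(\la)$ maps $\X^m_b$ to $\X^{m+2}_{b-2}$, the sum $\sum_jR_j(\la)$ maps $\X^m_b$ to $\X^{m+1}_b$, and
\begin{equation}\label{eq:Rj}
\|R_j(\la)U\|_{m,j}\lesssim(1+4^{-j}|\la|)^{-1/2}\|\zeta_jU\|_{m,j}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:Hinf}}
The equation $(\la+A)(u,v)=(g,h)$ is equivalent to
\begin{equation}\label{eq:reduce}
v=\la u-g,\qquad L(\la)u=h+(\la-\rho\Delta)g.
\end{equation}

\emph{Step 1: invertibility implies regularity.} Let $A\colon\X^{m+2}_{a-2}\to\X^m_a$ be bijective with $m\ge1$. By \eqref{eq:interior}, every element of the kernel in $\X^{m+1}_{a-2}$ lies in $\X^{m+2}_{a-2}$ and hence vanishes. By \eqref{eq:param}, every $F\in\X^{m-1}_a$ differs from $AP(0)F$ by an element of $\X^m_a$. So $A$ is bijective for $m-1$ as well. Descending to $m=0$ and using \eqref{eq:reduce}, we find that $(p,a)$ is regular.

\emph{Step 2: sectoriality.} Let $(p,a)$ be regular and $\Re\la\ge0$. For $(g,h)\in\X^0_a$ we have
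\[
\|h+(\la-\rho\Delta)g\|^*_{\la;p,a}\lesssim\|(g,h)\|_{\X^0_a}.
\]
By \eqref{eq:reduce}, Lemma \ref{lem:consistent} and Proposition \ref{prop:res}, $\la+A\colon\X^2_{a-2}\to\X^0_a$ has a uniformly bounded inverse. Induction with \eqref{eq:interior} extends this to all $m\ge0$. Since $\la(\la+A)^{-1}=\mathrm{id}-A(\la+A)^{-1}$, we obtain for $b=a$
\begin{equation}\label{eq:sect}
|\la|\,\|(\la+A)^{-1}F\|_{\X^m_b}+\|(\la+A)^{-1}F\|_{\X^{m+2}_{b-2}}\lesssim\|F\|_{\X^m_b}.
\end{equation}
By Lemma \ref{lem:open}, the same holds for $b=a\pm\eps$ with some $\eps>0$. By a Neumann series, \eqref{eq:sect} extends for these three values of $b$ to $\la\in\overline\Sigma_{\pi-\sigma}$, for some $\sigma\in(\vartheta,\frac\pi2)$. The three resolvents are consistent, because the spaces are nested.

\emph{Step 3: the calculus.} Let $U\in\X^m_a$ and $e_j:=2^{-ja}\|\zeta_jU\|_{m,j}$. Apply \eqref{eq:sect} to $R_j(\la)U$ and use \eqref{eq:Rj}. For $b=a\pm\eps$ and all $i$ we get
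\[
(|\la|+4^i)\,2^{-ib}\|\zeta_i(\la+A)^{-1}R_j(\la)U\|_{m,i}\lesssim2^{-j(b-a)}(1+4^{-j}|\la|)^{-1/2}e_j .
\]
Choosing the sign according to that of $j-i$ yields
\[
2^{-ia}\|\zeta_i(\la+A)^{-1}R_j(\la)U\|_{m,i}\lesssim\frac{2^{-\eps|i-j|}\,e_j}{(|\la|+4^i)(1+4^{-j}|\la|)^{1/2}}.
\]
The integral of the right-hand side over $|\la|\in(0,\infty)$ is $\lesssim(1+|i-j|)2^{-\eps|i-j|}e_j$.

Let $\sigma'\in(\sigma,\frac\pi2)$, and let $\psi\in H^\infty(\Sigma_{\sigma'})$ decay polynomially at $0$ and $\infty$. By \eqref{eq:param},
\[
(\la+A)^{-1}=P(\la)-\sum_j(\la+A)^{-1}R_j(\la).
\]
Insert this into the Cauchy integral for $\psi(A)$, with $-\la\in\partial\Sigma_\sigma$. The first term contributes $\sum_j\zeta_j\psi(A_j)\zeta_jU$, which is bounded by Lemma \ref{lem:Rd} and (K4). The second term contributes at most a constant times
\[
\|\psi\|_\infty\Big\|\Big(\sum_j(1+|i-j|)2^{-\eps|i-j|}e_j\Big)_i\Big\|_{\ell^p}\lesssim\|\psi\|_\infty\|U\|_{\X^m_a}.
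\]
This completes the proof.\qed

\section{Maximal regularity with boundary and initial data}\label{sec:MR}
\subsection{Spatial traces}
Let $\U(\R)$ and $\G(\R)$ be defined like $\U$ and $\G$, with $\R$ as time interval. Elements of $\G$ extend to $\G(\R)$ by even reflection. Elements of $\U$ extend to $\U(\R)$ by $3u(-t)-2u(-2t)$ for $t<0$. Put $\Tr u:=(u|_\Gamma,\partial_{\n}u)$. By \eqref{eq:grad}, the field $G$ in \eqref{eq:G} associated with $\Tr u$ is $(\nabla u)|_\Gamma$.

The next theorem is a time-dependent version of the trace theory for Whitney arrays in \cite{AP,MMS}. It extends to Lipschitz domains the case of \cite{DR25} that is relevant for \eqref{eq:plate}.

\begin{theorem}\label{thm:trace}
The operator $\Tr\colon\U(\R)\to\G(\R)$ is bounded. It has a bounded right inverse $\ext$ such that $\ext g$ vanishes for $t<0$ whenever $g$ does. Moreover, $\U(\R)\hookrightarrow W^{1,q}(\R,v_\mu;E^k)$. Consequently, $\Tr\colon\U\to\G$ is bounded and onto, and $\U\hookrightarrow W^{1,q}(\R_+,v_\mu;E^k)$.
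\end{theorem}
\begin{proof}
\emph{Step 1: boundedness.} The trace maps $W^{1,p}(\OO,w_\gamma)$ to $B^{1-s}_{p,p}(\Gamma)$, see \cite[Section 7]{MMS}. Together with Lemma \ref{lem:ident} and \eqref{eq:grad}, this gives the spatial regularity in \eqref{eq:G}.

For the temporal regularity, fix a piece $\Gamma'$ of $\Gamma$ in a chart. For $\xi\in\Gamma'$ and $j\ge j_0$ let $B_j(\xi):=B(\xi+2^{-j}e_1,c2^{-j})$. Here $c$ is so small that $\delta\eqsim2^{-j}$ on the convex hull $B_j^*(\xi)$ of $B_j(\xi)\cup B_{j+1}(\xi)$. Let $\pi_j$ be the $L^2(B_j(\xi))$-projection of $u(t)$ onto the affine functions. Define
\[
y_j^0(t,\xi):=(\pi_{j+1}-\pi_j)(\xi),\qquad y_j^1(t,\xi):=\nabla(\pi_{j+1}-\pi_j).
\]
For $i\in\{0,1\}$, Poincar\'e's inequality and the definition of $\pi_j$ give
\[
2^{-ij}|y^i_j|\lesssim4^{-j}\fint_{B_j^*(\xi)}|\nabla^2u|,\qquad2^{-ij}|\partial_t^2y^i_j|\lesssim\fint_{B^*_j(\xi)}|\partial_t^2u|.
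\]
We have $(\pi_j(\xi),\nabla\pi_j)\to(u,\nabla u)|_\Gamma$ in $L^1(\Gamma')$. This is clear for smooth $u$. It follows in general because the first estimate bounds these maps uniformly on $W^{2,1}(\OO)$. So the traces equal $\sum_jy_j^0$ and $\sum_jy_j^1$, up to a term in $W^{2,q}(\R,v_\mu;L^p(\Gamma'))$ coming from $\pi_{j_0}$.

Jensen's inequality gives $\|\fint_{B_j^*(\cdot)}|\phi|\|_{L^p(\Gamma')}\lesssim2^{j/p}\|\phi\|_{L^p(\{\delta\eqsim2^{-j}\})}$. Fix $i$, write $y_j=y_j^i$, and take norms in $L^p(\Gamma')$. Since $2\sigma_i=2-i-s$, the functions $m_j:=4^{j\sigma_i}(\|y_j\|+16^{-j}\|\partial_t^2y_j\|)$ satisfy
\[
\|(m_j(t))_j\|_{\ell^p}\lesssim\|\delta^a\nabla^2u(t)\|_p+\|\delta^{a+2}\partial_t^2u(t)\|_p .
\]
Taylor's formula, averaged over steps of size $4^{-j}$, gives $4^{j(\sigma_i-1)}\|\partial_ty_j\|\lesssim Mm_j$. Hence
\[
4^{l\sigma_i}d_{4^{-l}}y_j\lesssim4^{(l-j)\sigma_i}\min\{1,4^{j-l}\}\,MMm_j .
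\]
As $0<\sigma_i<1$, Young's inequality and the maximal inequality bound $\mathcal D_{\sigma_i}(\sum_jy_j)$ in $L^q(\R,v_\mu)$ by $\|u\|_{\U(\R)}$.

\emph{Step 2: extension at a fixed time.} Take dyadic Whitney cubes $W$ of $\OO$ with sides $\ell_W$. Let $(\eta_W)$ be a partition of unity supported in the cubes $W^*=\frac98W$, with $|\partial^\alpha\eta_W|\lesssim\ell_W^{-|\alpha|}$. Let $\xi_W\in\Gamma$ be a point nearest to $W$, and put $\Gamma_W:=\Gamma\cap B(\xi_W,\ell_W)$. For $\ell_W\le\ell_0$, with $\ell_0$ small, define
\[
P_W(t,x):=\fint_{\Gamma_W}g_0(t,\xi)+G(t,\xi)\cdot(x-\xi)\dd S(\xi).
\]
Put $P_W:=0$ for larger cubes, and $w:=\sum_W\eta_WP_W$.

Let $W$ and all its neighbours $W'$ have side at most $\ell_0$. Let $\Gamma_W^*$ be a graph over a ball of radius $\eqsim\ell_W$ that contains $\Gamma_W$ and all $\Gamma_{W'}$. Let $\bar G$ be the mean of $G$ over $\Gamma^*_W$, and $o_W:=\fint_{\Gamma^*_W}|G-\bar G|$. The tangential gradient of $g_0(\xi)-\bar G\cdot\xi$ is the tangential part of $G-\bar G$. Poincar\'e's inequality on $\Gamma_W^*$ therefore gives $|P_W-P_{W'}|\lesssim\ell_Wo_W$ on $W^*$. On $W$ we can write $w=P_W+\sum_{W'}\eta_{W'}(P_{W'}-P_W)$, so
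\begin{equation}\label{eq:whitney}
|\partial^\alpha(w-P_W)|\lesssim\ell_W^{1-|\alpha|}o_W\quad\text{on }W .
\end{equation}
Only finitely many cubes are not of this type, and there the derivatives of $w$ are bounded by $\|g_0\|_{L^p(\Gamma)}+\|G\|_{L^p(\Gamma)}$. Next,
\[
\sum_W\ell_W^{(a-1)p+d}o_W^p\lesssim\int_\Gamma\int_\Gamma\frac{|G(\xi)-G(\xi')|^p}{|\xi-\xi'|^{d-1+(1-s)p}}\dd S\dd S .
\]
Also $|w|+\ell_W|\nabla w|\lesssim\sum_{W'}\fint_{\Gamma_{W'}}(|g_0|+|G|)$ on $W$, and $s>0$. Lemma \ref{lem:ident} now yields
\[
\|w(t)\|_{E^{k+2}}\lesssim\|g_0(t)\|_{L^p(\Gamma)}+\|G(t)\|_{B^{1-s}_{p,p}(\Gamma)}.
\]
Let $\xi$ be a Lebesgue point of $g_0(t)$ and $G(t)$. By \eqref{eq:whitney}, $w\to g_0(\xi)$ and $\nabla w\to G(\xi)$ along the vertical line through $\xi$. Hence $\Tr w=g$.

\emph{Step 3: smoothing in time.} Let $\psi\in C_c^\infty(0,1)$ have integral one, and put $\psi_W:=\ell_W^{-2}\psi(\cdot/\ell_W^2)$. With convolution in time, define
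\[
\ext g:=\sum_W\eta_W\,(\psi_W*P_W).
\]
This uses only past values of $g$. The kernels $\psi_W'$ and $\psi_W''$ have mean zero. So for $\ell=\ell_W$, $m\in\{1,2\}$ and any $\alpha$, we have on $W^*$
\begin{multline*}
\ell^{|\alpha|}|\partial^\alpha(\psi_W*P_W-P_W)|+\ell^{|\alpha|+2m}|\partial^\alpha\partial_t^m\psi_W*P_W|\\
\lesssim\fint_{-\ell^2}^{\ell^2}\fint_{\Gamma_W}|g_0(t+h)-g_0(t)|+\ell\,|G(t+h)-G(t)|\dd S\dd h=:b_W .
\end{multline*}
By the inequalities of Minkowski and Jensen, with differences measured in $L^p(\Gamma)$,
\[
\Big(\sum_{\ell_W=2^{-j}}\ell_W^{(a-2)p+d}b_W^p\Big)^{1/p}\lesssim4^{j\sigma_0}d_{4^{-j}}g_0+4^{j\sigma_1}d_{4^{-j}}G .
\]
Summing over $j$, we obtain for almost every $t$
\[
\|\ext g-w\|_{K^{k+2}_{a-2}}+\|\partial_t\ext g\|_{K^k_a}+\|\partial_t^2\ext g\|_{K^{k-2}_{a+2}}\lesssim\mathcal D_{\sigma_0}g_0+\mathcal D_{\sigma_1}G .
\]
Thus $\ext$ maps $\G(\R)$ boundedly into $\U(\R)\cap W^{1,q}(\R,v_\mu;E^k)$, and $\Tr\ext g=\Tr w=g$.

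\emph{Step 4: the mixed derivative.} For $u\in\U(\R)$, the difference $u-\ext\Tr u$ lies in $W^{2,q}(\R,v_\mu;K^{k-2}_{a+2})\cap L^q(\R,v_\mu;K^{k+2}_{a-2})$. By \eqref{eq:mixed} and (K1), it lies in $W^{1,q}(\R,v_\mu;E^k)$. By Step 3, so does $u$.
\end{proof}

\subsection{Initial values and compatibility}
By the trace method of real interpolation \cite[Section 1.8]{Tr}, the maps $U\mapsto U(0)$ and $U\mapsto\partial_tU(0)$ are bounded from $\U$ onto the two factors of $\I$. The combinations $2U(t)-U(2t)$ and $U(2t)-U(t)$ keep one of these traces and annihilate the other. Hence every $(u_0,u_1)\in\I$ has a \emph{lift}, that is, a $U\in\U$ with $(U,\partial_tU)(0)=(u_0,u_1)$. It can be chosen with $\|U\|_\U\lesssim\|(u_0,u_1)\|_\I$.

\begin{definition}\label{def:comp}
The data $g\in\G$ and $(u_0,u_1)\in\I$ are \emph{compatible} if, for some lift $U$,
\[
\mathcal C(g,U):=\big[g_0-U|_\Gamma\big]_{\sigma_0}+\big[G-(\nabla U)|_\Gamma\big]_{\sigma_1}<\infty,
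\]
where $[\cdot]_\sigma$ is as in Lemma \ref{lem:zero} with values in $L^p(\Gamma)$.
\end{definition}

The difference of two lifts extends by zero to an element of $\U(\R)$. By Theorem \ref{thm:trace} and Lemma \ref{lem:zero}(i), compatibility therefore does not depend on the lift. A solution $u\in\U$ of \eqref{eq:plate} is a lift with $\mathcal C(g,u)=0$, so compatibility is necessary. The estimate in Theorem \ref{thm:main}(iii) is
\begin{equation}\label{eq:est}
\|u\|_\U\lesssim\|f\|_\F+\|g\|_\G+\|U\|_\U+\mathcal C(g,U)\qquad\text{for every lift }U.
\end{equation}

Suppose now that $\frac{1+\mu}q\notin\{\sigma_0,\sigma_1\}$. The values of $U|_\Gamma$ and $(\nabla U)|_\Gamma$ at $t=0$, when they exist by Lemma \ref{lem:zero}(ii), depend only on $(u_0,u_1)$, and they do so continuously. On the dense set $E^{k+2}\times E^{k+2}$ they are the usual traces of $u_0$, as a lift $\chi(t)(u_0+tu_1)$ shows. This defines the traces of $u_0$ in \eqref{eq:comp}.

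If $\sigma_1>\frac{1+\mu}q$, the tangential part of $G(0)$ is $\nabla_\Gamma g_0(0)$, since $\nabla_\Gamma$ is closed. Thus Lemma \ref{lem:zero}(ii) shows that compatibility is equivalent to \eqref{eq:comp}. It also gives $\mathcal C(g,U)\lesssim\|g\|_\G+\|U\|_\U$ for compatible data. In this case \eqref{eq:est} becomes
\[
\|u\|_\U\lesssim\|f\|_\F+\|g\|_\G+\|(u_0,u_1)\|_\I .
\]

\subsection{Proof of Theorem \ref{thm:main}}
By Theorem \ref{thm:trace}, the operator $\mathcal L:=\partial_t^2+\Delta^2-\rho\Delta\partial_t$ is bounded from $\U$ to $\F$. The implication (i)$\Rightarrow$(ii) is contained in Theorem \ref{thm:Hinf}, and (iii)$\Rightarrow$(iv) is trivial.

\emph{Proof of (ii)$\Rightarrow$(iii).} Let $U$ be a lift. By Lemma \ref{lem:zero}(i), the zero extension $\tilde g$ of $g-\Tr U$ lies in $\G(\R)$, with norm $\lesssim\|g\|_\G+\|U\|_\U+\mathcal C(g,U)$. The function $V:=\ext\tilde g$ vanishes for $t<0$, so $V(0)=\partial_tV(0)=0$. By \eqref{eq:MR} we can solve
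\[
\partial_tw+Aw=\big(0,\,f-\mathcal L(U+V)\big),\qquad w(0)=0,
\]
with $w=(w_1,w_2)\in W^{1,q}(\R_+,v_\mu;\X^k_a)\cap L^q(\R_+,v_\mu;\X^{k+2}_{a-2})$. Since $\partial_tw_1=w_2$, we have $w_1\in\U$. So $u:=U+V+w_1$ solves \eqref{eq:plate} and satisfies \eqref{eq:est}.

If $u\in\U$ solves \eqref{eq:plate} with all data zero, then $(u,\partial_tu)$ lies in the domain of the map \eqref{eq:MR}, by Theorem \ref{thm:trace}. It is in the kernel of that map, so $u=0$.

\emph{Proof of (iv)$\Rightarrow$(i).} By the open mapping theorem, $\|u\|_\U\lesssim\|\mathcal Lu\|_\F$ for all $u\in\U$ with zero boundary and initial values. Take a real $\chi\in C_c^\infty(0,\infty)$ with $\int\chi^2=1$, and put $\chi_R:=\chi(\cdot/R)$. Apply the estimate to $u=\chi_R\ph$ with $\ph\in E^{k+2}_0$, divide by $R^{(1+\mu)/q}$ and let $R\to\infty$. This gives $\|\ph\|_{E^{k+2}}\lesssim\|\Delta^2\ph\|_{E^{k-2}}$. So $\Delta^2\colon E_0^{k+2}\to E^{k-2}$ is injective with closed range.

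For $h\in E^{k-2}$, let $u_R$ be the solution with $f=\chi_Rh$. Define
\[
\ph_{R,i}:=\frac1R\int_0^\infty\chi^{(i)}(t/R)\,u_R(t)\dd t,\qquad i\in\{0,1,2\}.
\]
By H\"older's inequality, these are bounded in $E^{k+2}_0$ uniformly in $R$. Integration by parts in $t$ gives
\[
\Delta^2\ph_{R,0}=h-R^{-2}\ph_{R,2}-\rho R^{-1}\Delta\ph_{R,1}\longrightarrow h\qquad(R\to\infty).
\]
Hence $\Delta^2\colon E_0^{k+2}\to E^{k-2}$ is bijective. By \eqref{eq:reduce} with $\la=0$, $A$ is invertible on $\X^k_a$. Theorem \ref{thm:Hinf} now gives (i).\qed

\begin{thebibliography}{99}
\bibitem{AP} V.~Adolfsson and J.~Pipher. The inhomogeneous Dirichlet problem for $\Delta^2$ in Lipschitz domains. \emph{J. Funct. Anal.}, 159:137--190, 1998.
\bibitem{AJ} K.F. Andersen and R.T. John. Weighted inequalities for vector-valued maximal functions and singular integrals. \emph{Studia Math.}, 69:19--31, 1980.
\bibitem{CT} S.P. Chen and R.~Triggiani. Proof of extensions of two conjectures on structural damping for elastic systems. \emph{Pacific J. Math.}, 136:15--55, 1989.
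\bibitem{Da} E.B. Davies. Uniformly elliptic operators with measurable coefficients. \emph{J. Funct. Anal.}, 132:141--169, 1995.
\bibitem{DR25} R.~Denk and F.B. Roodenburg. Trace theory for parabolic boundary value problems with rough boundary conditions. arXiv:2512.15382, 2025.
\bibitem{DR26} R.~Denk and F.B. Roodenburg. Higher-order regularity for a structurally damped plate equation on rough domains. arXiv:2602.24103, 2026.
\bibitem{DSS} R.~Denk, J.~Saal, and J.~Seiler. Bounded $H_\infty$-calculus for pseudodifferential Douglis--Nirenberg systems of mild regularity. \emph{Math. Nachr.}, 282:386--407, 2009.
\bibitem{DS} R.~Denk and R.~Schnaubelt. A structurally damped plate equation with Dirichlet--Neumann boundary conditions. \emph{J. Differ. Equ.}, 259:1323--1353, 2015.
\bibitem{Ge} J.~Geng. Higher order elliptic equations on nonsmooth domains. arXiv:2502.09339, 2025.
\bibitem{HNVW} T.P. Hyt\"onen, J.M.A.M. van Neerven, M.C. Veraar, and L.~Weis. \emph{Analysis in Banach spaces. Volume III}. Springer, 2024.
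\bibitem{KMR} V.A. Kozlov, V.G. Maz'ya, and J.~Rossmann. \emph{Spectral problems associated with corner singularities of solutions to elliptic equations}. American Mathematical Society, 2001.
\bibitem{Kr} N.V. Krylov. Weighted Sobolev spaces and Laplace's equation and the heat equations in a half space. \emph{Comm. Partial Differential Equations}, 24:1611--1653, 1999.
\bibitem{Ku} A.~Kufner. \emph{Weighted Sobolev spaces}. John Wiley \& Sons, 1985.
\bibitem{KW} D.S. Kurtz and R.L. Wheeden. Results on weighted norm inequalities for multipliers. \emph{Trans. Amer. Math. Soc.}, 255:343--362, 1979.
\bibitem{LLRV} N.~Lindemulder, E.~Lorist, F.B. Roodenburg, and M.C. Veraar. Functional calculus on weighted Sobolev spaces for the Laplacian on rough domains. \emph{J. Differ. Equ.}, 454:113884, 2026.
\bibitem{LV} N.~Lindemulder and M.C. Veraar. The heat equation with rough boundary conditions and holomorphic functional calculus. \emph{J. Differ. Equ.}, 269:5832--5899, 2020.
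\bibitem{Lo} S.V. Lototsky. Sobolev spaces with weights in domains and boundary value problems for degenerate elliptic equations. \emph{Methods Appl. Anal.}, 7:195--204, 2000.
\bibitem{MaMa} S.~Mayboroda and V.~Maz'ya. Boundedness of the Hessian of a biharmonic function in a convex domain. \emph{Comm. Partial Differential Equations}, 33:1439--1454, 2008.
\bibitem{MMS} V.~Maz'ya, M.~Mitrea, and T.~Shaposhnikova. The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients. \emph{J. Anal. Math.}, 110:167--239, 2010.
\bibitem{MV} M.~Meyries and M.C. Veraar. Traces and embeddings of anisotropic function spaces. \emph{Math. Ann.}, 360:571--606, 2014.
\bibitem{MM} I.~Mitrea and M.~Mitrea. Boundary value problems and integral operators for the bi-Laplacian in non-smooth domains. \emph{Rend. Lincei Mat. Appl.}, 24:329--383, 2013.
\bibitem{MMW} I.~Mitrea, M.~Mitrea, and M.~Wright. Optimal estimates for the inhomogeneous problem for the bi-Laplacian in three-dimensional Lipschitz domains. \emph{J. Math. Sci.}, 172:24--134, 2011.
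\bibitem{Sa} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. \emph{J. Funct. Anal.}, 152:176--201, 1998.
\bibitem{Sh} Z.~Shen. On estimates of biharmonic functions on Lipschitz and convex domains. \emph{J. Geom. Anal.}, 16:721--734, 2006. Numbering as in arXiv:math/0510053.
\bibitem{Tr} H.~Triebel. \emph{Interpolation theory, function spaces, differential operators}. North-Holland, 1978.
\bibitem{Zh} J.~Zhuge. Weak maximum principle for biharmonic equations in quasiconvex Lipschitz domains. arXiv:1907.10857, 2019.
\end{thebibliography}
\end{document}
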